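\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={160mm,247mm},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem*{theorem}{Theorem}
\newcommand{\lH}{\mathcal{H}}
\newcommand{\HX}[1]{\mathcal{H}^{XYZ}_{#1}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\check R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}

\title{Classifying integrable spin-1/2 chains by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, without computer algebra, of the classification of regular $4\times4$ $R$-matrices of difference form due to de Leeuw, Pribytok and Ryan. Written in terms of a $3\times3$ exchange matrix and two vectors, the Reshetikhin condition yields three covariant equations, which we solve by linear algebra. Every solution has an $R$-matrix, unique up to normalisation. The proof also shows that the original list of 14 families needs amending: one family takes an extra parameter, and a fifteenth family has to be added. Both additions are twists of models already on the list. The correspondence with even solutions of the graded Yang--Baxter equation follows as well.
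\end{abstract}

\section{Introduction}

A periodic spin chain with nearest-neighbour interactions is specified by a two-site density $\lH$, through the Hamiltonian $\bQ_2=\sum_n\lH_{n,n+1}$. The usual source of further conserved charges $\bQ_3,\bQ_4,\dots$ is a solution of the Yang--Baxter equation
\begin{equation}\label{eq:YBE0}
R_{12}(u-v)R_{13}(u)R_{23}(v)=R_{23}(v)R_{13}(u)R_{12}(u-v)
\end{equation}
which is analytic near $0$ and regular. Regularity means that $R(0)$ is the permutation $P$, and the density is then $\lH=PR'(0)$. A necessary condition for $\lH$ to arise in this way is the Reshetikhin condition $[\bQ_2,\bQ_3]=0$ \cite{KS,GM}.

For spin $1/2$, solutions of eight-vertex type were classified in \cite{Sogo,Vieira} and constant solutions in \cite{Hietarinta}. The general regular case was treated by de Leeuw, Pribytok and Ryan \cite{dLPR}. They expand the Reshetikhin condition into 121 cubic equations, report about 250 solutions, and sort these into 14 families, each with an $R$-matrix. The elimination is not written out, and its extension beyond difference form \cite{Boost,CdL} uses computer algebra. Hermitian chains with reflection symmetry have been classified by their local charges in \cite{SCS}, where the rank of the exchange matrix organises the argument, as it partly does here. Sanatani, Shiraishi and Ishii \cite{SSI} recently proved that the Reshetikhin condition guarantees an $R$-matrix whenever $\bQ_2$ is diagonalisable on all long chains. That theorem does not solve the condition, and its hypothesis fails for several of the families, so we do not use it.

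In this paper we solve the condition by hand, keeping the rotation group manifest. Everything turns on whether the two-spin part of $\lH$ involves only a plane of spin components. If it does not, one equation forces two commutation relations between $3\times3$ matrices, and these can be solved at once. If it does, the one-spin terms must preserve such a plane, which leaves two small systems. We then construct the $R$-matrices from a few short identities. The only results we import are the classical elliptic solutions of Baxter and Felderhof.

The statement we prove is a corrected form of the one in \cite{dLPR}. Under the identifications used there, the printed list is incomplete, and we supply the missing solutions. If twists are also counted as identifications, the 14 families suffice. We end with the graded case.

\section{Setting}

\paragraph{Notation and setting}
We use $\cR=PR$, in terms of which \eqref{eq:YBE0} reads
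\begin{equation}\label{eq:YBE}
\cR_{12}(u)\cR_{23}(u+v)\cR_{12}(v)=\cR_{23}(v)\cR_{12}(u+v)\cR_{23}(u).
\end{equation}
A density $\lH\in\mathrm{End}(\CC^2\otimes\CC^2)$ is called \emph{integrable} if \eqref{eq:YBE} has an analytic solution $\cR(u)=1+u\lH+O(u^2)$. We write $Z=\sigma^3$, $E=\sigma^+$, $F=\sigma^-$, with subscripts for sites, and
\[
\Sigma=2P-1=Z_1Z_2+2(E_1F_2+F_1E_2).
\]

\paragraph{Reshetikhin condition}
Let $\bQ_3=\sum_n[\lH_{n,n+1},\lH_{n+1,n+2}]$. The four-site terms in $[\bQ_2,\bQ_3]$ cancel by the Jacobi identity. What remains is the sum of the translates of
\[
\Omega=[\lH_{12}+\lH_{23},[\lH_{12},\lH_{23}]].
\]
Expand $\Omega$ in strings of Pauli matrices. On a chain of at least five sites, the sum vanishes exactly when the coefficients of the translates of each string add up to zero. Equivalently,
\begin{equation}\label{eq:Resh}
\Omega=X_{12}-X_{23}\quad\text{for some two-site operator }X.
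\end{equation}

\paragraph{Vectors}
Identify $v\in\CC^3$ with the traceless matrix $v\cdot\sigma$, so that $[v,w]=2i\,v\times w$. The dot product is bilinear, and changes of basis in $\CC^2$ realise all rotations in $SO(3,\CC)$. A traceless two-site operator is a triple
\[
(a,b,J)=a_1+b_2+\sum_{i,j}J_{ij}\,\sigma^i_1\sigma^j_2,\qquad a,b\in\CC^3 .
\]
We call $J$ the exchange matrix and put $m=a+b$. Let $\hat v$ be the antisymmetric matrix with $\hat vw=v\times w$. A vector $n\neq0$ is \emph{null} if $n\cdot n=0$. We use three elementary facts.
\begin{itemize}
\item A non-null vector $n\ne0$ can be rotated to a multiple of $Z$, and a null vector to a multiple of $E$. We have $Z^\perp=\langle E,F\rangle$ and $E^\perp=\langle Z,E\rangle$.
\item The matrix $\hat n$ has three distinct eigenvalues if $n$ is non-null, and is a single nilpotent Jordan block if $n$ is null. In both cases only polynomials in $\hat n$ commute with it.
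\item $v\times Z\in\CC Z$ if and only if $v\in\CC Z$, and $v\times E\in\CC E$ if and only if $v\in E^\perp$.
\end{itemize}
Conjugation by $g=1+tE$ fixes $E$ and sends $Z\mapsto Z-2tE$, $F\mapsto F+tZ-t^2E$. We call this a \emph{shift}.

\section{Identifications and families of solutions}

\paragraph{Identifications}
As in \cite{dLPR}, densities are \emph{equivalent} if they are related by rescaling, adding a multiple of the identity, conjugating by $V\otimes V$, transposing, or reflecting $\lH\mapsto P\lH P$. Each operation preserves both integrability and \eqref{eq:Resh}. Reflection sends $(a,b,J)$ to $(b,a,J^T)$. Transposition followed by conjugation with $\sigma^2\otimes\sigma^2$ sends it to $(-a,-b,J)$.

\paragraph{Families}
We keep the numbering of \cite{dLPR}. All parameters are arbitrary complex numbers, apart from one relation in $\lH_1$. The eight-vertex families are
\begin{align*}
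\HX1&=kZ_1+lZ_2+\alpha Z_1Z_2,\\
\HX2&=k(Z_1-Z_2)+\alpha Z_1Z_2+c_1E_1F_2+c_2F_1E_2,\\
\HX3&=kZ_1+lZ_2+c_1E_1F_2+c_2F_1E_2,\\
\HX4&=k(Z_1-Z_2)+c(E_1F_2-F_1E_2)+dE_1E_2,\\
\HX5&=\tfrac12(c_1Z_1+c_2Z_2)+c_1E_1F_2+c_2F_1E_2+dE_1E_2,\\
\HX6&=\alpha Z_1Z_2+c(E_1F_2+F_1E_2)+d_1E_1E_2+d_2F_1F_2,\\
\HX7&=k(Z_1+Z_2)+c(E_1F_2+F_1E_2)+d_1E_1E_2+d_2F_1F_2,\\
\HX8&=c(E_1F_2-F_1E_2)+d_1E_1E_2+d_2F_1F_2.
\end{align*}
The remaining families are
\begin{align*}
\lH_1&=k(Z_1-Z_2)+pE_1+qE_2+\beta Z_1E_2+\gamma E_1Z_2,\qquad p\beta=q\gamma,\\
\lH_2&=k(Z_1-Z_2)+pE_1+qE_2+\beta(Z_1E_2-E_1Z_2)+\delta E_1E_2,\\
\lH_3&=\lambda\,\pi\otimes\rho+\mu\,\rho\otimes\pi,\qquad \pi=\tfrac12(1+Z),\quad\rho=\tfrac12(1-Z)+tE,\\
\lH_4&=\alpha Z_1Z_2+p(E_1+E_2)+\beta(Z_1E_2+E_1Z_2)+\delta E_1E_2,\\
\lH_5&=\alpha\Sigma+p(E_1-E_2)+\beta(Z_1E_2-E_1Z_2)+\delta E_1E_2,\\
\lH_6&=\alpha\Sigma+\beta(Z_1E_2+E_1Z_2),\\
\lH_7&=\alpha\big[\Sigma-2t(Z_1E_2-E_1Z_2)-2t^2E_1E_2\big]+k(Z_1-Z_2-2tE_2).
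\end{align*}

\begin{theorem}
For $\lH\in\mathrm{End}(\CC^2\otimes\CC^2)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\lH$ is integrable;
\item[(ii)] $\lH$ satisfies the Reshetikhin condition \eqref{eq:Resh};
\item[(iii)] $\lH$ is equivalent to a member of one of the families above.
\end{enumerate}
The $R$-matrix of an integrable density is unique up to a scalar function.
\end{theorem}

Up to renaming parameters and adding constants, this list differs from the arXiv text of \cite{dLPR} in three places. There, the last diagonal entry of $\HX3$ is misprinted as $-a_1-b_1-b_2$ instead of $-a_1+b_1+b_2$, the family $\lH_5$ has $\delta=0$, and $\lH_7$ is absent. Section~\ref{sec:prop} shows that the two additions are needed.

\section{Approach}\label{sec:approach}

We prove uniqueness and (i)$\Rightarrow$(ii) here, (ii)$\Rightarrow$(iii) in Sections~\ref{sec:comm} and~\ref{sec:sol}, and (iii)$\Rightarrow$(i) in Section~\ref{sec:R}. The arguments of the present section are standard; compare \cite{KS,Kennedy}.

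Multiplying $\cR$ by a scalar function, we may assume that $\det\cR=1$. Then $\lH$ and $\omega=\cR^{-1}\cR'$ are traceless. The $v$-derivative of \eqref{eq:YBE} at $v=0$ is Sutherland's equation \cite{Sutherland},
\begin{equation}\label{eq:Suth}
\omega_{12}-(\cR\,\omega\,\cR^{-1})_{23}=\cR_{23}\lH_{12}\cR_{23}^{-1}-\cR_{12}^{-1}\lH_{23}\cR_{12}.
\end{equation}

\paragraph{Uniqueness and limits}
The left-hand side is linear in $\omega$. At $\cR=1$ it is injective on traceless matrices, since $\omega_{12}=\omega_{23}$ forces $\omega$ to be scalar. Apply a fixed left inverse of this injective map to \eqref{eq:Suth}. For $\cR$ near $1$ we can then solve for $\omega$, and we obtain a differential equation $\cR'=\Psi(\cR,\lH)$ with $\Psi$ analytic in $\cR$ and linear in $\lH$. For every traceless $\lH$ it has a unique solution with $\cR(0)=1$. This solution has $\cR'(0)=\lH$, and its Taylor coefficients are polynomials in $\lH$.

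This proves uniqueness. In particular, if $\lH$ commutes with $g\otimes g$ then so does $\cR$. Moreover, $\lH$ is integrable exactly when this particular solution satisfies \eqref{eq:YBE}, which is a set of polynomial conditions on $\lH$. Hence \emph{the integrable densities form a Zariski closed set}.

\paragraph{Necessity}
Write $\log\cR=u\lH+u^2Y+u^3Y'+\cdots$. At order $u$, equation \eqref{eq:Suth} gives $Y_{12}=Y_{23}$, so $Y=0$. At order $u^2$ it gives $3(Y'_{12}-Y'_{23})=-\frac12\Omega$, which is \eqref{eq:Resh}.

\section{Computing commutators}\label{sec:comm}

Let $\lH=(a,b,J)$. In this section and the next, $u,v,w,x,y,z$ denote vectors.

\paragraph{Double commutator}
Let $C$ be the cofactor matrix of $J$, so that $Jx\times Jy=C(x\times y)$ and $JC^T=C^TJ=J^TC=\det J$. Put $\tau=\tr J^TJ$ and $\mathcal D=\frac1{2i}[\lH,\,\cdot\,]$. The Pauli algebra gives
\begin{align*}
\mathcal D(0,v,0)&=(0,\ \hat bv,\ J\hat v),\\
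\mathcal D(0,0,K)&=\Big(\sum_jJe_j\times Ke_j,\ \sum_jJ^Te_j\times K^Te_j,\ \hat aK-K\hat b\Big),
\end{align*}
where $e_j$ is the standard basis. Since $\sum_je_j\times(v\times e_j)=2v$ and $\widehat{b\times v}=[\hat b,\hat v]$, we get
\begin{equation}\label{eq:D2}
\mathcal D^2(0,v,0)=\big(2Cv,\ \ (\hat b^2+J^TJ-\tau)v,\ \ \hat aJ\hat v+J\hat b\hat v-2J\hat v\hat b\big).
\end{equation}
Now $\Omega$ is $[\lH_{12},[\lH_{12},\lH_{23}]]$ minus its mirror image. Up to a factor $-4$, the first term is \eqref{eq:D2} with $v=a$, plus the sum over $j$ of \eqref{eq:D2} with $v=Je_j$ multiplied by $\sigma^j_3$. The mirror image follows by exchanging sites $1$ and $3$ and replacing $(a,b,J)$ by $(b,a,J^T)$.

\paragraph{Three equations}
The strings $\sigma\otimes1\otimes\sigma$ must be absent from $\Omega$. This says
\begin{equation}\tag{I}
CJ=JC.
\end{equation}
The strings $\sigma\otimes\sigma\otimes\sigma$ must be absent too. Contract their first and last indices with $x$ and $z$, and put $u=J^Tx$, $v=Jz$. The condition becomes
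\[
v\times(J^T\hat ax+b\times u)-2b\times(v\times u)=u\times(J\hat bz+a\times v)-2a\times(u\times v).
\]
Using $m\times(u\times v)=(m\times u)\times v+u\times(m\times v)$, we rewrite it as
\begin{equation}\tag{II}
Lx\times Jz+J^Tx\times Mz=0\qquad\text{for all }x,z,
\end{equation}
where
\[
L=(\hat a+\hat m)J^T-J^T\hat a,\qquad M=(\hat b+\hat m)J-J\hat b .
\]
Finally, the coefficients of $\sigma\otimes\sigma\otimes1$ and $1\otimes\sigma\otimes\sigma$ must add up to zero:
\begin{equation}\tag{III}
[J^T,J^2]+\hat aJ\hat a-\hat bJ\hat b+J(\hat b\hat a-2\hat a\hat b-\hat a^2)+(\hat b^2-\hat b\hat a+2\hat a\hat b)J=0 .
\end{equation}

\section{Solutions}\label{sec:sol}

Assume \eqref{eq:Resh}. Call $J$ \emph{planar} if $Jn=J^Tn=0$ for some $n\neq0$, that is, if $J\in n^\perp\otimes n^\perp$. Every matrix of rank at most one is planar.

\subsection{Non-planar models}

Here $J$ has rank at least two, and the images of $J$ and $J^T$ together span $\CC^3$. Taking the dot product of (II) with $J^Tx$ shows that $J^Tx\times Lx$ is orthogonal to the image of $J$. It is also orthogonal to $J^Tx$, so it vanishes for generic $x$, and hence for all $x$.

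Thus $Lx=\lambda(x)J^Tx$ whenever $J^Tx\neq0$. If $J^Tx$ and $J^Ty$ are independent, then $\lambda(x)=\lambda(x+y)=\lambda(y)$. So $L=\lambda J^T$ for a constant $\lambda$, and (II) gives $M=-\lambda J$. Since $L^T+M=2[\hat m,J]$, we arrive at
\begin{equation}\label{eq:key}
[J,\hat m]=0,\qquad [J,\hat b]=(\hat m+\lambda)J .
\end{equation}

\paragraph{The case $m\neq0$}
Suppose that $m$ is non-null. In an eigenbasis of $\hat m$ the matrix $J$ is diagonal, so $[J,\hat b]$ has zero diagonal. Hence $(\hat m+\lambda)J=0$, which is impossible because both factors have rank at least two.

So $m$ is null and $J=\alpha+\beta\hat m+\gamma\hat m^2$, with $\alpha\neq0$ because $J$ is not planar. The trace of the second relation in \eqref{eq:key} gives $\lambda=0$, so $J\hat bJ^{-1}=\hat b+\hat m$. Comparing the traces of the squares gives $b\cdot m=0$, and therefore $m\times b=\kappa m$ for some $\kappa$. Now \eqref{eq:key} reads
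\[
\kappa(\beta\hat m+2\gamma\hat m^2)=\alpha\hat m+\beta\hat m^2 .
\]
Hence $\kappa\neq0$ and $J=\alpha\exp(\hat m/\kappa)$.

As $m\times a=-\kappa m\neq0$, a rotation and a shift bring us to $m\in\CC E$ and $a=kZ$. The rotation $J^T/\alpha=\exp(-\hat m/\kappa)$ is then conjugation by some $g=1+tE$, and it sends $a$ to $a+m$. Therefore
\begin{equation}\label{eq:H7}
\lH=\alpha\,g_2\Sigma g_2^{-1}+a_1+(gag^{-1}-2a)_2=\lH_7 .
\end{equation}

\paragraph{The case $m=0$}
We claim that one of the following holds:
\begin{enumerate}
\item[(A)] $[J,\hat n]=0$ and $b=-a\in\CC n$ for some $n\neq0$;
\item[(B)] $a=b=0$ and $J$ is symmetric.
\end{enumerate}
Let $b\neq0$. By \eqref{eq:key} and its transpose, both $J$ and $J^T$ lower the eigenvalues of $\hat b$ by $\lambda$. If $\lambda\neq0$, some eigenvalue cannot be lowered, and both matrices kill the corresponding eigenvector. This is excluded, so $\lambda=0$ and (A) holds with $n=b$.

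Let $b=0$. By (I), $J$ commutes with $C$, and it always commutes with $C^T$. If $C\neq C^T$, then (A) holds with $\hat n=C-C^T$. If $C=C^T$, then $JC=J^TC=\det J$. Since $C\neq0$ and $J$ is not planar, this forces $\det J\neq0$ and $J=J^T$, which is (B).

In case (A), $J$ is a polynomial in $\hat n$. For $n=Z$ this gives $\HX2$. For $n=E$ the matrices $1,\hat E,\hat E^2$ are proportional to the exchange matrices of $\Sigma$, $Z_1E_2-E_1Z_2$ and $E_1E_2$, which gives $\lH_5$.

In case (B), if $J$ has a non-null eigenvector, we rotate it to $Z$ and obtain $\HX6$. Otherwise we may take $JE=\alpha E$. Then $J-\alpha\in E^\perp\otimes E^\perp$, so
\[
\lH=\alpha\Sigma+\alpha'Z_1Z_2+\beta(Z_1E_2+E_1Z_2)+\delta E_1E_2 .
\]
We must have $\alpha'=0$, or $\alpha'Z+\beta E$ would be a non-null eigenvector. We must then have $\beta\ne0$, or $Z$ would be one. A shift removes $\delta$ and leaves $\lH_6$.

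\subsection{Planar models}

For planar $J$ we show that $n\neq0$ can be chosen with
\begin{equation}\label{eq:inv}
Jn=J^Tn=0,\qquad a\times n\in\CC n,\qquad b\times n\in\CC n .
\end{equation}
The last two conditions say that $\hat a$ and $\hat b$ preserve the plane $n^\perp$.

\paragraph{Rank two}
Putting $z=n$ in (II) gives $Mn=0$, that is, $J(b\times n)=0$. Hence $b\times n\in\CC n$. The same holds for $a$ by reflection.

\paragraph{Rank one}
For $J=uv^T$, equation (II) reads
\begin{multline*}
\big[((a\times u)\cdot x)(v\cdot z)+(u\cdot x)((b\times v)\cdot z)\big]\,v\times u\\
+(u\cdot x)(v\cdot z)\big[((a+m)\times v)\times u+v\times((b+m)\times u)\big]=0 .
\end{multline*}
Suppose first that $n=v\times u\neq0$. Taking $x\perp u$ shows that $a\times u\in\CC u$, and taking $z\perp v$ shows that $b\times v\in\CC v$. The first line is then $(u\cdot x)(v\cdot z)[v\times(a\times u)+(b\times v)\times u]$, and the equation collapses to $2m\times n=0$. Now $a\times n$ is orthogonal to $u$, and $b\times n=-a\times n$ is orthogonal to $v$. So both lie in $\CC n$.

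Otherwise we may take $v=u$, and the equation says that $(a-b)\times u=\kappa u$ for some $\kappa$. Put $w=a\times u$, so that $b\times u=w-\kappa u$. Applied to any $y\perp u$, equation (III) gives
\[
-2\big((b\times w+\kappa w)\cdot y\big)\,u=0 .
\]
Thus $b\times w+\kappa w\in\CC u$, and $\hat b$ preserves $U=\langle u,a\times u\rangle=\langle u,b\times u\rangle$. By reflection, so does $\hat a$. If $U$ is a plane, let $n$ be its normal. If $U$ is a line and $u$ is null, take $n=u$. If $U$ is a line and $u$ is non-null, then $a,b\in\CC u$, and any null $n\perp u$ will do.

\paragraph{Rank zero}
Here $\Omega=[m,[b,a]]_2$, so \eqref{eq:Resh} gives $m\times(a\times b)=0$. If $a$ and $b$ are dependent, take $n$ with $a,b\in\CC n$. If not, $n=a\times b$ is parallel to $m$ and orthogonal to it. So $n$ is null and $a,b\in n^\perp$.

\medskip
This proves \eqref{eq:inv}. After a rotation we have $n=Z$ or $n=E$.

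\subsection{Eight-vertex models: $n=Z$}\label{sec:Z}

In this case
\[
\lH=kZ_1+lZ_2+c_1E_1F_2+c_2F_1E_2+d_1E_1E_2+d_2F_1F_2 .
\]
Put $\epsilon=\hat Z$. On the plane $Z^\perp$, in the basis $(E,F)$, we have $\epsilon=\mathrm{diag}(-i,i)$ and
\[
J=\frac12\begin{pmatrix}c_1&d_1\\d_2&c_2\end{pmatrix},\qquad
J^T=\frac12\begin{pmatrix}c_2&d_1\\d_2&c_1\end{pmatrix},\qquad
D:=J+\epsilon J\epsilon=\begin{pmatrix}0&d_1\\d_2&0\end{pmatrix}.
\]
Equation (II) becomes $L^T\epsilon J+J\epsilon M=0$, which is $kDJ=lJD$. By Cayley--Hamilton, (III) becomes $(\tr J)[J^T,J]+(k^2-l^2)D=0$. The entries of these two equations are
\begin{gather*}
d_1(kc_2-lc_1)=d_2(kc_1-lc_2)=d_1d_2(k-l)=0,\\
d_1(4k^2-4l^2-c_1^2+c_2^2)=d_2(4k^2-4l^2+c_1^2-c_2^2)=0 .
\end{gather*}
If $d_1=d_2=0$ we have $\HX3$. If $d_1d_2\neq0$, then $k=l$, $c_1^2=c_2^2$ and $k(c_1-c_2)=0$, which gives $\HX7$ or $\HX8$.

In the remaining case we may assume $d_1\neq0=d_2$, conjugating by $\sigma^1\otimes\sigma^1$ if necessary. Then $(2k,2l)=\lambda(\theta_1,\theta_2)$ and $(c_1,c_2)=\mu(\theta_1,\theta_2)$ for some scalars satisfying
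\[
(\theta_1^2-\theta_2^2)(\lambda^2-\mu^2)=0.
\]
The choice $\theta_1=\theta_2$ gives $\HX7$, and $\theta_1=-\theta_2$ gives $\HX4$. The choices $\lambda=\pm\mu$ give $\HX5$, up to $(a,b,J)\mapsto(-a,-b,J)$.

\subsection{Triangular models: $n=E$}

In this case $a=kZ+pE$, $b=lZ+qE$ and
\[
\lH=a_1+b_2+\alpha Z_1Z_2+\beta Z_1E_2+\gamma E_1Z_2+\delta E_1E_2 .
\]
Put $s=k+l$. On a single site $ZE=E=-EZ$ and $E^2=0$. Hence $[\lH_{12},\lH_{23}]=2E_2G$, where
\begin{align*}
G&=(l+\alpha Z_1+\gamma E_1)(p+\gamma Z_3+\delta E_3)-(q+\beta Z_1+\delta E_1)(k+\alpha Z_3+\beta E_3)\\
&=G_0+(\gamma p-\delta k)E_1+(\delta l-\beta q)E_3\\
&\qquad+(\gamma^2-\alpha\delta)E_1Z_3+(\alpha\delta-\beta^2)Z_1E_3+\delta(\gamma-\beta)E_1E_3,\\
G_0&=lp-kq+(\alpha p-\beta k)Z_1+(\gamma l-\alpha q)Z_3+\alpha(\gamma-\beta)Z_1Z_3 .
\end{align*}
In the same way $\Omega=4E_2\Phi$, with
\[
\Phi=\tfrac12[a_1+b_3,G]+\tfrac12\{s+\alpha Z_1+\alpha Z_3+\gamma E_1+\beta E_3,\,G\}.
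\]
Every string in $\Omega$ has $E$ in the middle, so only $E_1E_2$ and $E_2E_3$ can cancel each other. Thus the diagonal part of $\Phi$ vanishes, and so do its coefficients of $E_1Z_3$, $Z_1E_3$ and $E_1E_3$. In that order,
\begin{align}
(s+\alpha Z_1+\alpha Z_3)\,G_0&=0,\label{eq:a}\\
2s\gamma^2-\alpha\delta(2k+s)+\alpha(p\beta-q\gamma)&=0,\label{eq:b}\\
-2s\beta^2+\alpha\delta(2l+s)+\alpha(p\beta-q\gamma)&=0,\label{eq:c}\\
2s\delta(\gamma-\beta)+\delta(l\gamma-k\beta)+\alpha\delta(q-p)+(\beta+\gamma)(p\beta-q\gamma)&=0.\label{eq:d}
\end{align}

\paragraph{The case $\alpha=0$}
If $s\neq0$, then $\beta=\gamma=0$ and $lp=kq$. So $a$ and $b$ are multiples of the non-null vector $m$, and $Jm=J^Tm=0$. This is the situation of Section~\ref{sec:Z}.

If $s=0$, equation \eqref{eq:d} factorises as
\[
(\beta+\gamma)(p\beta-q\gamma-k\delta)=0.
\]
For $\beta+\gamma=0$ we have $\lH_2$. Otherwise a shift removes $\delta$, and we have $\lH_1$.

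\paragraph{The case $\alpha\neq0$}
Rescale to $\alpha=1$ and shift to $\beta=-\gamma$. The $Z_1Z_3$ coefficient of \eqref{eq:a} gives $q-p=3s\gamma$. The difference of \eqref{eq:b} and \eqref{eq:c} is $4s(\gamma^2-\delta)=0$, and \eqref{eq:d} becomes $8s\gamma\delta=0$.

If $s\neq0$, it follows that $\gamma=\delta=0$ and $p=q$. The $Z_1$ and $Z_3$ coefficients of \eqref{eq:a} then differ by $2sp$. So $p=0$ and we have $\HX1$.

If $s=0$, then $p=q$. The $Z_1$ coefficient of \eqref{eq:a} gives $\gamma=kp$, and \eqref{eq:b} gives $k(\delta+p^2)=0$. For $k=0$ we have $\lH_4$. For $\delta=-p^2$ we have
\[
\lH=1+2(k-1)\,\pi'\otimes\rho'-2(k+1)\,\rho'\otimes\pi',
\]
where $\pi'=\frac12(1+Z-pE)$ and $\rho'=\frac12(1-Z-pE)$. A shift turns this into $1+\lH_3$.

This completes the proof of (ii)$\Rightarrow$(iii).

\section{$R$-matrices}\label{sec:R}

By Section~\ref{sec:approach}, it is enough to treat a Zariski dense subset of each family. The diagonal family $\HX1$ has $\cR=e^{u\lH}$.

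\subsection{Elliptic models}

We quote two classical solutions of \eqref{eq:YBE}. In terms of Jacobi functions of modulus $\mu$ and a constant $\eta$, both have the form
\[
\cR=\begin{pmatrix}A_+&0&0&D\\0&1&B&0\\0&B&1&0\\D&0&0&A_-\end{pmatrix}.
\]
Baxter's solution \cite{Baxter} has
\[
A_\pm=\frac{\sn(u+\eta)}{\sn\eta},\qquad B=\frac{\sn u}{\sn\eta},\qquad D=\mu\sn u\,\sn(u+\eta).
\]
The free-fermion solution \cite{Felderhof,BS}, written as the eight-vertex B model of \cite{Boost} with constant $\eta$, has
\[
A_\pm=\cd u\pm\cot\eta\,\sn u,\qquad B=\frac{\sn u}{\sin\eta},\qquad D=\mu\sn u\,\cd u .
\]
Up to a constant, the first density is $\HX6$ with $2\alpha:c:d_1=\cn\eta\dn\eta:1:\mu\sn^2\eta$. The second is $\HX7$ with $2k:c:d_1=\cos\eta:1:\mu\sin\eta$. Both have $d_1=d_2$. Rescalings and diagonal changes of basis produce Zariski dense subsets of the two families, so $\HX6$ and $\HX7$ are integrable.

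Two more families are limits of these. A generic symmetric $J$ has a non-null eigenvector, so every density $(0,0,J)$ with $J$ symmetric is integrable. This includes $\lH_6$. Next, the densities with $a=b\in\CC n$ and symmetric $J\in n^\perp\otimes n^\perp$ are equivalent to $\HX7$ for non-null $n$. Letting $n$ tend to $E$ gives all of $\lH_4$.

\subsection{Twisted models}

We use changes of basis and twists that depend on the spectral parameter, as in \cite{Resh,Boost}.

\paragraph{Covariant solutions}
Let $r(x,y)$ be analytic, with $r(x,x)=1$ and
\begin{equation}\label{eq:YBE2}
r_{12}(y,z)r_{23}(x,z)r_{12}(x,y)=r_{23}(x,y)r_{12}(x,z)r_{23}(y,z).
\end{equation}
Suppose that, for some $2\times2$ matrix $\xi$, increasing both arguments by $s$ conjugates $r$ by $e^{s(\xi_1+\xi_2)}$. Replacing $r$ by $e^{-y\xi_1-x\xi_2}\,r(x,y)\,e^{x\xi_1+y\xi_2}$ multiplies both sides of \eqref{eq:YBE2} by the same factors. The new solution depends only on $u=x-y$, and is
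\begin{equation}\label{eq:cov}
\cR(u)=e^{-u\xi_2}\,r(u,0)\,e^{u\xi_1},\qquad\text{with density}\quad\partial_xr(0,0)+\xi_1-\xi_2 .
\end{equation}

\paragraph{Twists}
Let $\lH$ be an integrable density that commutes with $g\otimes g$ and $\xi_1+\xi_2$. Suppose that the invertible matrices $g(x)=e^{x\xi}ge^{-x\xi}$ commute with each other, and put
\[
r(x,y)=g_2(y)\,\cR(x-y)\,g_2(x)^{-1}.
\]
Since $\cR$ commutes with each $g(x)\otimes g(x)$, the two sides of \eqref{eq:YBE2} are those of \eqref{eq:YBE}, multiplied by $g_2(z)g_3(z)g_3(y)$ on the left and by $(g_2(x)g_3(x)g_3(y))^{-1}$ on the right. So $r$ is a covariant solution, and \eqref{eq:cov} shows that the \emph{twisted} density
\begin{equation}\label{eq:twist}
g_2\lH g_2^{-1}+\xi_1+(g\xi g^{-1}-2\xi)_2
\end{equation}
is integrable. This settles four families.
\begin{itemize}
\item Take $g$ and $\xi$ diagonal, and start from $\HX6$ or $\HX7$ with $d_1=d_2=0$. We obtain $\HX2$ and $\HX3$ with $c_1c_2\neq0$.
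\item Take $g=1+tE$ and $\xi=pE$, and start from $\alpha\Sigma+\delta'E_1E_2$, which belongs to $\HX6$. We obtain $\lH_5$ with $\alpha\neq0$.
\item Take $g=1+tE$ and $\xi=kZ$, and start from $\alpha\Sigma$. We obtain $\lH_7$, by \eqref{eq:H7}.
\end{itemize}

\subsection{Baxterised models}

The following form of Baxterisation \cite{Jones} is enough. Let $A$ be a two-site operator with
\[
A^2=\lambda A+\mu,\qquad A_{12}A_{23}A_{12}-A_{23}A_{12}A_{23}=\nu(A_{12}-A_{23}).
\]
Insert $\cR=1+f(u)A$ in \eqref{eq:YBE}, and write $x=f(u)$, $y=f(u+v)$, $z=f(v)$. The two sides differ by
\[
(x+z+\lambda xz-y+\nu xyz)(A_{12}-A_{23}).
\]
So $f=(e^{\lambda u}-1)/\lambda$ gives a solution if $\nu=0$, and $f=\tan u$ gives one if $\lambda=0$, $\nu=1$.

\paragraph{The family $\HX5$}
Take
\[
A=\HX5+\tfrac12(c_1-c_2)=\begin{pmatrix}c_1&0&0&d\\0&c_1-c_2&c_1&0\\0&c_2&0&0\\0&0&0&-c_2\end{pmatrix}.
\]
It satisfies $(A-c_1)(A+c_2)=0$ and the braid relation $\nu=0$, as one checks on the eight basis vectors. It is one of the constant solutions in \cite{Hietarinta}.

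\paragraph{The family $\lH_3$}
The matrices $\pi$ and $\rho$ are idempotent, and $\rho\pi=0$. Hence $A=\pi\otimes\rho$ and $B=\rho\otimes\pi$ are idempotent, with $A_{12}A_{23}=B_{23}B_{12}=0$. So both have $\nu=0$. Moreover $AB=BA=0$, and each of $A_{12},A_{23}$ commutes with each of $B_{12},B_{23}$. The product of the two solutions is therefore a solution, and it equals $e^{u\lH_3}$.

\paragraph{The families $\HX8$ and $\HX4$}
Take $A=\sigma^1\otimes\sigma^2$ and $B=\sigma^2\otimes\sigma^1$. Each squares to $1$ and anticommutes with its own translate by one site, so $\lambda=0$ and $\nu=1$. Again each of $A_{12},A_{23}$ commutes with each of $B_{12},B_{23}$. Hence $(\cos x+A\sin x)(\cos y+B\sin y)$ solves \eqref{eq:YBE} with the pair $(x,y)$ as an additive spectral parameter. With $t=i(x-y)$ and $w=-i(x+y)$, this matrix is
\[
\begin{pmatrix}\cosh t&0&0&\sinh w\\0&\cosh w&\sinh t&0\\0&-\sinh t&\cosh w&0\\-\sinh w&0&0&\cosh t\end{pmatrix}.
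\]
Putting $(t,w)=(cu,d_1u)$ gives $\HX8$ with $d_2=-d_1$. Diagonal changes of basis then give every member with $d_1d_2\neq0$.

Next replace $w$ by $\varepsilon w$, make the diagonal change of basis that divides $E_1E_2$ by $\varepsilon$, and let $\varepsilon\to0$. The limit $W(t,w)$ is still an additive solution. It is the matrix above at $w=0$, plus $wE_1E_2$. Therefore
\[
r(x,y)=W\Big(c(x-y),\ d\int_y^xe^{4ks}\,ds\Big)
\]
is a covariant solution for $\xi=kZ$, and \eqref{eq:cov} gives $\HX4$.

\subsection{Nilpotent models}

Let $N=pE_1+qE_2+\beta Z_1E_2+\gamma E_1Z_2$ and $W(t,w)=\exp(tN+wE_1E_2)$. Give $E$ degree one and $Z$ degree zero. Operators of degree above two vanish on two sites, and those of degree above three vanish on three sites. So $N$ commutes with $E_1E_2$, and the Baker--Campbell--Hausdorff series on three sites stops at third order.

Insert $W$ in \eqref{eq:YBE}, with spectral parameters $(t,w)$ and $(t',w')$. The logarithms of the two sides differ by
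\begin{multline*}
(tw'-t'w)\big([N_{12},E_2E_3]-[E_1E_2,N_{23}]\big)-\tfrac12tt'(t+t')\,[N_{12}+N_{23},[N_{12},N_{23}]]\\
=2(\beta+\gamma)\big[tw'-t'w-tt'(t+t')(p\beta-q\gamma)\big]E_1E_2E_3 ,
\end{multline*}
where the double commutator is read off from \eqref{eq:d}. This vanishes if $\beta+\gamma=0$. It also vanishes if $p\beta=q\gamma$ and $w=w'=0$. Take $\delta$ arbitrary in the first case and $\delta=0$ in the second. Then
\[
r(x,y)=W\Big(\int_y^xe^{2ks}\,ds,\ \delta\int_y^xe^{4ks}\,ds\Big)
\]
is a covariant solution for $\xi=kZ$, and \eqref{eq:cov} gives $\lH_2$ and $\lH_1$ respectively. This completes the proof of the theorem. \qed

\section{Properties of the additional models}\label{sec:prop}

\paragraph{Independence}
For $\alpha kt\neq0$, the density $\lH_7$ has $J$ invertible and $m$ null. Both properties are preserved by the identifications, and no other family has both. Indeed, $m\in\CC Z$ in the eight-vertex families, $J$ is singular in $\lH_1,\dots,\lH_4$, and $m=0$ in $\lH_5$ and $\lH_6$.

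Now take $\lH_5$ with $\alpha\delta\neq0$ and $(p,\beta)\neq(0,0)$. Its exchange matrix is invertible, which excludes $\lH_1,\dots,\lH_4$. Either $a$ or the axis of $J-J^T$ is null, which excludes $\lH_6$ and the eight-vertex families. Finally, $J+J^T$ is not scalar, which excludes $\lH_5$ with $\delta=0$. So neither addition is equivalent to a model printed in \cite{dLPR}.

\paragraph{Relation to known models}
By \eqref{eq:twist}, $\lH_7$ is a twist of the XXX chain. The density $\lH_5$ is a twist of a member of $\HX6$ when $\alpha\neq0$, and belongs to $\lH_2$ when $\alpha=0$. Thus the 14 families of \cite{dLPR}, with the misprint corrected, are complete modulo twists.

We do not claim the additional $R$-matrices as new. The family $\lH_5$ contains the Jordanian XXX chain of Kulish and Stolin \cite{KSt}. Both additions can also be recovered from the non-difference-form deformation of the XXX chain in \cite{CdL}, by specialising its free functions and making a change of basis that depends on the spectral parameter.

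\section{Graded vector spaces}

An operator on $\CC^{1|1}\otimes\CC^{1|1}$ is even exactly when its matrix has eight-vertex form. The graded permutation is $P^g=\mathrm{diag}(1,1,1,-1)\,P$. For even $R$, the graded Yang--Baxter equation is \eqref{eq:YBE} for $\cR=P^gR$. Since $\cR$ is even and acts on adjacent factors, $\cR\otimes1$ and $1\otimes\cR$ have the same matrices for the graded and the ordinary tensor product. The two braid equations therefore coincide.

Consequently $R\mapsto P^gPR$, which changes the sign of the last row, is a bijection from regular eight-vertex solutions to regular even graded solutions, and it preserves the density. This is the bijection of \cite{dLPR}.

\section{Conclusions and Discussion}

We have shown by hand that, for spin $1/2$, the Reshetikhin condition is equivalent to the existence of a regular $R$-matrix of difference form, with no assumption of Hermiticity or diagonalisability, and we have listed all solutions. Most of the work is done by equation (II), which is linear in the one-spin terms. It reduces the non-planar models to \eqref{eq:key} and, when $J$ has rank two, supplies the invariant plane for the planar ones.

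The argument relies on the cross product, so it does not carry over directly to larger local dimension. It would be interesting to know whether the same division into planar and non-planar models also gives a proof by hand of the classification beyond difference form in \cite{CdL}.

\end{document}
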